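\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}

\begin{document}
\begin{center}
{\large A SHORT PROOF OF MINASYAN'S THEOREM\\ ON CONJUGATES OF QUASICONVEX SUBGROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Minasyan proved that a subgroup of a hyperbolic group which is not virtually conjugate into any of
finitely many given quasiconvex subgroups contains an infinite cyclic subgroup with the same property.
We give a short proof that starts from the thin triangle condition and relies on no quoted results.
\end{abstract}

\section{\large Introduction}

Let $G$ be a group with a finite generating set $\cal A$ such that the Cayley graph $\Gamma(G,{\cal A})$
is $\delta$-hyperbolic. We write $d$ for the metric on this graph and put $|g|=d(1,g)$.
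A subset $Q\subseteq G$ is $\varepsilon$-{\it quasiconvex} if every point of every geodesic with ends in $Q$
is at distance at most $\varepsilon$ from $Q$. It is {\it quasiconvex} if this holds for some $\varepsilon\ge 0$.

For $H\le G$ and $g\in G$ we set $H^g=gHg^{-1}$ and $H^G=\bigcup_{g\in G}H^g$.
A group with a cyclic subgroup of finite index (in particular, a finite group) is called {\it elementary}.

\begin{thm} \label{main} {\normalfont (\cite[Thm. 1]{Min})}
Suppose that $G$ is a hyperbolic group, $K$ is any subgroup of $G$, and $H_1,\dots,H_s$, $s\ge 1$, are
quasiconvex subgroups of $G$. Then (a) and (b) are equivalent:

(a) the index $|K:(K\cap H_j^g)|$ is infinite for all $g\in G$ and $j=1,\dots,s$;

(b) some $x\in K$ has infinite order and satisfies
$\langle x\rangle\cap(H_1^G\cup\dots\cup H_s^G)=\{1\}$.
\end{thm}

We read both conditions as statements about finite orbits on the set of left cosets of $H_1,\dots,H_s$.
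Under (a), Neumann's lemma provides elements $x\in K$ that move every coset passing near $1$ away from $1$.
If such an $x$ has a finite orbit, then the coset of this orbit {\it farthest from} $1$ forces $x$ and $x^{-1}$ to
point in nearly the same direction. If this always happens, then $K$ fixes a direction at infinity. It is then
elementary, and for elementary $K$ the theorem is obvious.

Section \ref{prelim} contains two classical lemmas, with proofs. The estimate for finite orbits is obtained in
section \ref{orbits}, and the theorem is deduced in section \ref{proofsec}. In section \ref{known} we compare
the argument with the earlier ones.

\section{\large Preliminaries} \label{prelim}

The {\it Gromov product} is $(u|v)_w=\frac12\bigl(d(u,w)+d(v,w)-d(u,v)\bigr)$, and we abbreviate $(u|v)_1$ to $(u|v)$.
Moving $u$ or $v$ by a distance $c$ changes it by at most $c$.

Hyperbolicity is used in the form of $\delta$-{\it thin} triangles: in a geodesic triangle with vertices $u,v,w$,
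points $p\in[w,u]$ and $q\in[w,v]$ with $d(w,p)=d(w,q)\le (u|v)_w$ satisfy $d(p,q)\le\delta$.
This gives the familiar inequalities
\begin{equation} \label{four}
(u|w)\ge\min\{(u|v),(v|w)\}-\delta,
\end{equation}
\begin{equation} \label{dist}
d(1,[u,v])\le (u|v)+\delta .
\end{equation}
For (\ref{four}), let $t$ be the minimum. The points of $[1,u]$ and $[1,w]$ at distance $t$ from $1$ are $2\delta$-close,
so $d(u,w)\le |u|+|w|-2t+2\delta$. For (\ref{dist}), the point of $[1,u]$ at distance $(u|v)$ from $1$ is at distance
$(1|v)_u$ from $u$, so it is $\delta$-close to $[u,v]$.

\begin{lemma} \label{neumann} {\normalfont (B. H. Neumann \cite{BHN}, P. M. Neumann \cite{PMN})}
Let a group $K$ act on a set $\Omega$ without finite orbits. For any finite $A,B\subseteq\Omega$ there is $k\in K$
with $kA\cap B=\emptyset$.
\end{lemma}

\underline{Proof.} We use induction on the size of $A$, for all $B$ at once. The case $A=\emptyset$ is trivial, so let
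$A=A'\sqcup\{\omega\}$. For each $b\in B$ choose $c_b\in K$ with $c_bb\notin B$. By induction there is $h\in K$ such that
$hA'$ misses the finite set $B\cup\bigcup_{b\in B}c_b^{-1}B$. If $h\omega\notin B$, take $k=h$.
If $h\omega=b\in B$, take $k=c_bh$. $\square$

\vspace{.15cm}
The next lemma is the textbook fact that stabilizers of boundary points are elementary, stated for sequences.
We include a version of the usual proof by Busemann functions.

\begin{lemma} \label{elementary} {\normalfont (cf. \cite[Ch. 8, Thm. 30]{Ghys})}
Let $K\le G$ and let $(k_i)$ be a sequence in $G$ such that $(fk_i|k_i)\to\infty$ for every $f\in K$.
Then $K$ is elementary.
\end{lemma}

\underline{Proof.} Taking $f=1$ we see that $|k_i|\to\infty$. Pass to a diagonal subsequence along which

-- for each $f\in K$ the integer $|fk_i|-|k_i|\in[-|f|,|f|]$ is eventually constant, equal to $\tau(f)$;

-- for each integer $t\ge0$ the vertex of $[1,k_i]$ at distance $t$ from $1$ is eventually constant, equal to $\gamma(t)$.

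\noindent Then $d(\gamma(t),\gamma(t'))=|t-t'|$. We claim that
\begin{equation} \label{shift}
d\bigl(f\gamma(t),\gamma(t+\tau(f))\bigr)\le 2\delta \quad\mbox{for all $f\in K$ and $t\ge|f|$.}
\end{equation}
Indeed, take $i$ large and let $z\in[1,fk_i]$ be at distance $t+\tau(f)$ from $1$. Since $t+\tau(f)\le(fk_i|k_i)$,
the point $z$ is $\delta$-close to $\gamma(t+\tau(f))$. Both $z$ and $f\gamma(t)\in f[1,k_i]$ are at distance
$|k_i|-t\le|k_i|-|f|\le(1|f)_{fk_i}$ from $fk_i$, so they are $\delta$-close too.

Applying (\ref{shift}) to $g$, $f$ and $fg$ with $t$ large, we get
\begin{equation} \label{quasi}
|\tau(fg)-\tau(f)-\tau(g)|\le 6\delta \quad\mbox{for all $f,g\in K$.}
\end{equation}
Also, each set $F_r=\{f\in K:|\tau(f)|\le r\}$ is finite. Indeed, by (\ref{shift}), the injective map
$f\mapsto\gamma(t)^{-1}f\gamma(t)$ sends any given finite subset of $F_r$ into the ball of radius $r+2\delta$ about $1$,
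once $t$ is large.

We may assume that $K$ is infinite, so $|\tau(a)|>6\delta$ for some $a\in K$. Put $r=|\tau(a)|+6\delta$.
By (\ref{quasi}), for each $f\in K$ the sequence of integers $\tau(a^nf)$, $n\in\Z$, is strictly monotone with steps of size
at most $r$. Hence every coset $\langle a\rangle f$ meets $F_r$, and $|K:\langle a\rangle|<\infty$. $\square$

\section{\large Finite Orbits of Quasiconvex Cosets} \label{orbits}

Let $H_1,\dots,H_s$ be as in Theorem \ref{main}, and choose $\varepsilon$ so that all of them are $\varepsilon$-quasiconvex.
Put
$$\Omega=\{gH_j~:~g\in G,~1\le j\le s\},\qquad \Omega_r=\{Q\in\Omega~:~d(1,Q)\le r\}.$$
Every $Q\in\Omega$ is $\varepsilon$-quasiconvex. Every $\Omega_r$ is finite, because its members have representatives
of length at most $r$. The group $G$ acts on $\Omega$ by left multiplication.

\begin{lemma} \label{key}
Suppose that $x\in G$, $r\ge0$ and $x\Omega_r\cap\Omega_r=\emptyset$. If $\langle x\rangle$ has a finite orbit in $\Omega$, then
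$$(x|x^{-1})\ge r/2-\varepsilon-3\delta .$$
\end{lemma}

\underline{Proof.} Since $H_1\in\Omega_r$, we have $xH_1\notin\Omega_r$, and so $|x|>r$.

Let $Q$ be a member of the finite orbit for which $d(1,Q)$ is largest. The cosets $Q$ and $xQ$ cannot both lie in $\Omega_r$,
hence $d(1,Q)>r$.

By maximality, $d(1,x^{-1}Q)\le d(1,Q)$. Thus some $u\in Q$ satisfies $|x^{-1}u|\le d(1,Q)\le|u|$, and therefore
$$(x|u)=\frac12\bigl(|x|+|u|-|x^{-1}u|\bigr)>r/2 .$$
In the same way $(x^{-1}|v)>r/2$ for some $v\in Q$. Quasiconvexity of $Q$ and (\ref{dist}) give
$$(u|v)\ge d(1,[u,v])-\delta\ge d(1,Q)-\varepsilon-\delta>r-\varepsilon-\delta .$$
Now apply (\ref{four}) twice, along the chain $x,u,v,x^{-1}$. $\square$

\section{\large Proof of Theorem \ref{main}} \label{proofsec}

The stabilizer of $gH_j\in\Omega$ is $H_j^g$. So (a) says that $K$ has no finite orbit in $\Omega$, and
(b) says that $\langle x\rangle$ has no finite orbit in $\Omega$ for some $x\in K$. (The latter property forces $x$ to have
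infinite order.) In particular, (b) implies (a).

Assume that (a) holds but every cyclic subgroup of $K$ has a finite orbit. By Lemma \ref{neumann}, for each $i\in\N$
there is $k_i\in K$ with $k_i\Omega_i\cap\Omega_i=\emptyset$.

Fix $f\in K$. For $i\ge|f|$ and $r=i-|f|$, both $\Omega_r$ and $f^{-1}\Omega_r$ lie in $\Omega_i$, so
$fk_i\Omega_r\cap\Omega_r=\emptyset$. Lemma \ref{key}, applied to $x=fk_i$, shows that
$(fk_i|k_i^{-1}f^{-1})\to\infty$. Since $d(k_i^{-1}f^{-1},k_i^{-1})=|f|$, we obtain
$$(fk_i|k_i^{-1})\to\infty\quad\mbox{for every } f\in K.$$
In particular $(k_i|k_i^{-1})\to\infty$, and (\ref{four}) yields $(fk_i|k_i)\to\infty$ for every $f\in K$.

By Lemma \ref{elementary}, $K$ has a cyclic subgroup of finite index. This subgroup has a finite orbit in $\Omega$,
hence so does $K$. This contradicts (a). $\square$

\section{\large Known Proofs and Related Results} \label{known}

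The proof in \cite{Min} has four stages. It finds an element avoiding one subgroup, then finitely many subgroups, then all
conjugates of one subgroup, and finally all conjugates of finitely many. It uses an estimate for double cosets
\cite{Arzh,GMRS}, the finite width theorem \cite{GMRS}, and Ol'shanskii's lemma on quasigeodesic products of powers
\cite{Olsh}. Abbott and Hull \cite[Thm. 5.1]{AH} adapted this scheme to stable subgroups.

Goffer and Lazarovich \cite[Sec. 7]{GL} treat the case where $K$ is itself quasiconvex. They argue on the boundary,
using that the limit set of a quasiconvex subgroup of infinite index is meager and has only finitely many translates of
diameter above a given positive bound.

The closest earlier work is that of Hull, Minasyan and Osin \cite[Sec. 4, 5]{HMO}, who construct elements transverse to
convex cocompact subgroups. Their setting is more general than ours, and their tools include loxodromic WPD elements,
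maximal elementary subgroups and quasigeodesic axes. As we recall their construction, it multiplies a high power of a
loxodromic element by an element supplied by Neumann's lemma, so we claim no novelty for the use of that lemma in this problem.

Multiplying by a fixed element $f$ to separate the directions of $x$ and $x^{-1}$ is also a known device. It appears in
\cite{AMS} for linear groups and in \cite[Sec. 4.2]{DGLM} for hyperbolic groups.

The simplification here comes from Lemma \ref{key}. It replaces the usual comparison of the axis of $x$ with an invariant
quasiconvex set by the choice of one extremal coset. As a result, no products of high powers are formed, and neither
stability of quasigeodesics nor finite width is needed. All conjugates of all the $H_j$ are handled at once, and the
infinite order of $x$ requires no separate argument.

\end{document}
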